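\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ucl}{\mathcal{U}^{\mathrm{cl}}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hf}{\mathbf{f}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\title{$\Lambda$-adic $\mathfrak d$-th Shintani liftings without a control theorem}
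\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Casazza and de Vera-Piquero on the existence of the $\Lambda$-adic $\fd$-th Shintani lifting of a Hida family. The proof includes the construction of the $p$-adic periods, and uses neither measure-valued modular symbols nor a control theorem. It rests on classical modular symbols, one congruence, and Nakayama's lemma.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Soon after Shimura \cite{Shi73} attached forms of even weight to forms of half-integral weight, Shintani \cite{Shintani} found a way back through integrals along geodesics. In the version due to Kohnen \cite{Kohnen} and Kojima--Tokuno \cite{KT}, a fundamental discriminant $\fd$ gives rise to a map
\[
\theta_{k,N,\chi,\fd}\colon S_{2k}(N,\chi^2)\longrightarrow S^+_{k+1/2}(N,\chi),
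\]
the \emph{$\fd$-th Shintani lifting}. Stevens \cite{Stevens} showed that Shintani's construction can be carried out over a Hida family, and Casazza and de Vera-Piquero \cite{CdVP} did the same for the $\fd$-th lifting when $p$ divides $\fd$. The purpose of this note is to give an elementary proof of their theorem.

To state it, let $\hf\in\cR[[q]]$ be a Hida family of tame level $N$ and tame character $\chi^2$, and write $2k$ for the weight of a classical specialization $\hf(\kappa)$. Fix a class $r$ modulo $p-1$ which contains infinitely many of these $k$. Let $\widetilde\cR$ be the metaplectic covering of $\cR$, and $\pi$ the map from points of $\widetilde\cR$ to points of $\cR$.

\begin{theorem*}
Let $\kappa_0$ be a classical point of $\hf$. There are $p$-adic periods $\Omega_\kappa$, non-zero at $\kappa_0$ and at all but finitely many $\kappa$, with the following property. For each fundamental discriminant $\fd$ divisible by $p$ and prime to the conductor of $\chi$, there is a unique $\Theta_\fd^r(\hf)\in\widetilde\cR[[q]]$ such that
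\[
\Theta_\fd^r(\hf)(\tilde\kappa)=C(k,\chi,\fd)^{-1}\,\frac{\Omega_\kappa}{\Omega^-_{\hf(\kappa)}}\,\theta_{k,Np,\chi,\fd}(\hf(\kappa))
\]
whenever $\kappa=\pi(\tilde\kappa)$ is a classical point of $\hf$ with $k\equiv r\pmod{p-1}$. The periods of Greenberg and Stevens have this property too.
\end{theorem*}

The constant $C(k,\chi,\fd)$ and the complex period $\Omega^-_{\hf(\kappa)}$ are recalled in Sections \ref{sec:lift} and \ref{sec:ms}.

In \cite{Stevens} and \cite{CdVP} the modular symbol of $\hf(\kappa_0)$ is first lifted to an eigensymbol with values in measures on $\Z_p^2$, and these measures are then pushed forward along quadratic forms. The hard step is the lifting, which is quoted from the control theorem of Greenberg and Stevens \cite[Theorem 5.13]{GS}. In our proof nothing is lifted. We regard the classical numbers
\[
\int_D \hf(\kappa)(z)\,Q(z,1)^{k-1}dz,
\]
suitably normalized, as the coordinates of one vector indexed by $\kappa$, and consider the $\cR$-module $M$ spanned by such vectors. A congruence coming from $U_p$ shows that $M$ is finitely generated. Multiplicity one for the single form $\hf(\kappa_0)$ shows that $M$ is cyclic at $\kappa_0$. Dividing by a local generator and clearing a denominator therefore sends $M$ into $\cR$. This proves the theorem, because the Fourier coefficients of the liftings are given by elements of $M$.

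Let us indicate what is borrowed from earlier work. The congruence is the Riemann sum formula behind the $p$-adic $L$-functions of Manin \cite{Manin} and Mazur--Tate--Teitelbaum \cite{MTT}. Combining the contracting property of $U_p$ with Nakayama's lemma is the basic mechanism of Hida's theory \cite{Hida}; see also \cite{GS,Kitagawa}. The idea of interpolating $Q^{k-1}$ where $Q$ takes unit values is due to Stevens. The two elementary observations in Lemma \ref{lem:forms} also appear in \cite{CdVP}. What seems to be new is to run these arguments directly on vectors of classical periods. There are related constructions by Park \cite{Park} and Makiyama \cite{Mak} in finite slope, by Longo--Nicole \cite{LN} for quaternion algebras, and by Kawamura \cite{Kaw} in tame level one. We treat only the setting of \cite{CdVP}, and we do not revisit the applications to $L$-values given there.

The note is arranged as follows. Section \ref{sec:classical} recalls the classical lifting. Section \ref{sec:periods} introduces the module $M$ and constructs the periods. The only result on modular forms that the proof quotes is Theorem \ref{thm:ES}, which concerns one classical eigenform. Section \ref{sec:Lambda} deduces the main theorem and compares our periods with those of Greenberg and Stevens.

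\subsection{Notation}

Throughout, $p$ is an odd prime and $N\ge1$ is an odd integer prime to $p$. We identify $\C$ with $\bar\Q_p$ by a fixed field isomorphism; all limits are $p$-adic. We fix a Dirichlet character $\chi$ modulo $N$, induced by a primitive character $\chi_0$ of conductor $N_0$, and put $\epsilon=\chi(-1)$ and $N_1=N/N_0$. As in \cite{CdVP}, $N_0$ and $N_1$ are coprime. We regard $\chi$ as a character modulo $Np$, so that $\chi(p)=0$.

Let $\Delta^0$ be the group of divisors of degree zero on $\mathbf P^1(\Q)$, and $\cP_w$ the space of homogeneous polynomials of degree $w$ in $\C[X,Y]$. A non-singular integral matrix $g=\smat abcd$ acts on the right on polynomials and on pairs $x=(D,P)\in\Delta^0\times\cP_w$ by
\[
(P\circ g)(X,Y)=P(aX+bY,cX+dY),\qquad xg=(g^{-1}D,\,P\circ g).
\]
We write $d_g$ for the lower right entry of $g$, and put $\iota=\smat100{-1}$ and $[a,b,c]=aX^2+bXY+cY^2$.

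\section{The classical \texorpdfstring{$\fd$}{d}-th Shintani lifting}\label{sec:classical}

This section recalls the formula that we have to interpolate. Fix a fundamental discriminant $\fd$ with $p\mid\fd$ and $\gcd(\fd,N_0)=1$, and let $\chi_\fd$ be its quadratic character. For $f\in S_{2k}(Np,\chi^2)$, with $k\geq 1$, and $x=(D,P)\in\Delta^0\times\cP_{2k-2}$, put
\[
\psi_f(x)=\int_Df(z)P(z,1)\,dz,\qquad \psi_f^-(x)=\tfrac12\bigl(\psi_f(x)-\psi_f(x\iota)\bigr).
\]

\subsection{Quadratic forms and their cycles}

Let $t$ be a positive divisor of $N_1$, and let $m\ge1$ satisfy $\mathrm{sgn}(\fd)m\equiv0,1\pmod 4$. Denote by $\cL(t,m)$ the set of integral forms $Q=[a,b,c]$ such that
\[
b^2-4ac=N_0^2|\fd|mt^2,\qquad N_0^2N_1pt\mid a,\qquad \gcd(c,N_0)=\gcd(a,b,c,\fd)=1.
\]
It consists of finitely many orbits under $\Gamma_0(Npt)$. The genus character is $\omega_\fd(Q)=\chi_\fd(n)$, for any $n$ prime to $\fd$ and represented by $Q$. We abbreviate
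\[
\xi(t,Q)=\mu(t)\,\chi_\fd\bar\chi_0(t)\,\omega_\fd(Q)\,\chi_0(c).
\]

Orient the geodesic joining the roots of $Q$ so that $dz/Q(z,1)$ is positive along it. If the roots are rational, let $D_Q\in\Delta^0$ be its boundary. Otherwise let $\gamma_Q$ be the generator of the stabilizer of $Q$ in $\Gamma_0(Npt)/\{\pm1\}$ which moves points forward along the geodesic, and let $D_Q=\{\gamma_Qy\}-\{y\}$ for a cusp $y$.

Since $N_0$ divides $a$ and $b$, replacing $Q$ by $Q\circ\gamma$ with $\gamma\in\Gamma_0(Npt)$ multiplies $\chi_0(c)$ by $\chi^2(d_\gamma)$. In particular $\chi^2(d_{\gamma_Q})=1$, so $f(z)Q(z,1)^{k-1}dz$ is invariant under $\gamma_Q$. It follows that $\xi(t,Q)\psi_f(D_Q,Q^{k-1})$ is independent of $y$ and depends only on the orbit of $Q$. From now on $\sum_Q$ denotes a sum over a fixed set of representatives for $\cL(t,m)/\Gamma_0(Npt)$.

\begin{lemma}\label{lem:forms}
With this notation:
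\begin{itemize}
\item[i)] every $Q=[a,b,c]\in\cL(t,m)$ satisfies $p\nmid c$ and $Q\equiv cY^2\pmod p$;
\item[ii)] $\sum_Q\xi(t,Q)\psi_f(D_Q,Q^{k-1})=\sum_Q\xi(t,Q)\psi^-_f(D_Q,Q^{k-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
The prime $p$ divides $a$ and the discriminant, hence $b$. As it also divides $\fd$, it cannot divide $c$. This is i).

The map $Q\mapsto Q'=Q\circ\iota=[a,-b,c]$ permutes the orbits and preserves $\xi(t,Q)$. The reflection $z\mapsto-\bar z$, which acts on cusps as $\iota$, carries the geodesic of $Q$ to that of $Q'$ and reverses its orientation. Thus $\psi_f(\iota D_Q,Q'^{\,k-1})=-\psi_f(D_{Q'},Q'^{\,k-1})$, and summing over $Q$ gives ii).
\end{proof}

\subsection{The lifting}\label{sec:lift}

The $\fd$-th Shintani lifting of $f$ in level $Np$ is
\begin{equation}\label{eq:theta}
\theta_{k,Np,\chi,\fd}(f)=C(k,\chi,\fd)\sum_m\Bigl(\sum_{t\mid N_1}\sum_Q\xi(t,Q)\,t^{-k-1}\,\psi_f(D_Q,Q^{k-1})\Bigr)q^m,
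\end{equation}
where $m$ ranges as above and, with $\mathfrak g$ denoting a Gauss sum,
\[
C(k,\chi,\fd)=(-1)^{[k/2]}\epsilon^{k+1/2}2^kN_0^{k-1}\,\mathfrak g(\chi_\fd\bar\chi_0)/\mathfrak g(\chi_\fd).
\]
This is the formula of \cite[Theorem 3.2]{KT}, normalized as in \cite[\S2.2]{CdVP}. We have left out the terms that vanish because $\chi_0(c)=0$, or $\omega_\fd(Q)=0$, or $p\mid t$. If $\epsilon(-1)^k\fd<0$, then $Q\mapsto-Q$ changes the sign of each term and the lifting is zero.

\begin{remark}
We take \eqref{eq:theta} as the definition of the lifting. The extra hypothesis on $N$ made in \cite{CdVP} for $k=1$ serves to identify this series with the adjoint of the Shimura lifting, and plays no role below. Reversing the orientation of all the geodesics changes \eqref{eq:theta} by a sign, which is also immaterial.
\end{remark}

\section{Modular symbols and \texorpdfstring{$p$}{p}-adic periods}\label{sec:periods}

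We first recall what we need about a single eigenform and fix our conventions on families. The core of the proof is Section \ref{sec:module}.

\subsection{Classical modular symbols}\label{sec:ms}

Let $f=\sum a_nq^n\in S_{2k}(Np,\chi^2)$ be a normalized eigenform for all the Hecke operators. By an \emph{$f$-symbol} we mean a map $\phi\colon\Delta^0\times\cP_{2k-2}\to\C$, additive in the first variable and linear in the second, such that
\begin{align}
\phi(x)&=\chi^2(d_\gamma)\,\phi(x\gamma)&&\text{for }\gamma\in\Gamma_0(Np),\label{eq:R1}\\
\phi(x)&=-\phi(x\iota),\label{eq:R2}\\
a_\ell\,\phi(x)&=\sum_{j=0}^{\ell-1}\phi\bigl(x\smat{\ell}{j}{0}{1}\bigr)+\chi^2(\ell)\,\phi\bigl(x\smat{1}{0}{0}{\ell}\bigr)&&\text{for all primes }\ell.\label{eq:R3}
\end{align}
The last term is absent if $\ell\mid Np$. In other words, $\phi$ is a modular symbol of sign $-1$ with the Hecke eigenvalues of $f$. A change of variables in the integral shows that $\psi_f^-$ is an $f$-symbol. Observe that the weight does not appear in the coefficients of these relations.

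\begin{theorem}[Eichler, Shimura, Manin]\label{thm:ES}
The space of $f$-symbols is one-dimensional and is spanned by $\psi_f^-$. There is a period $\Omega_f^-\in\C^\times$ such that $\psi_f^-(D,P)/\Omega_f^-$ is an integer of the Hecke field of $f$ whenever $P$ has coefficients in $\Z$.
\end{theorem}

This is the standard consequence of the Eichler--Shimura isomorphism; see \cite{Manin}, \cite{Shi77} and \cite[\S4]{GS}.

\subsection{Hida families}

Let $\cO$ be the ring of integers of a finite extension of $\Q_p$ containing the values of $\chi$, and let $\Lambda=\cO[[1+p\Z_p]]$. Let $\cR$ be a domain which is finite and flat over $\Lambda$. It is a compact noetherian local ring, whose maximal ideal we call $\fm$. A \emph{point} of $\cR$ is a continuous $\cO$-algebra homomorphism $\kappa\colon\cR\to\bar\Q_p$, and we write $b(\kappa)$ for $\kappa(b)$. A non-zero $b\in\cR$ divides a non-zero element of $\Lambda$, so by Weierstrass preparation it vanishes at only finitely many points.

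A \emph{Hida family} will be a series $\hf=\sum\mathbf a_nq^n\in\cR[[q]]$, together with an integer $r$ and an infinite set $\Ucl$ of points, called classical. For each $\kappa\in\Ucl$ we require an integer $k=k(\kappa)\ge1$ such that:
\begin{itemize}
\item $\kappa([u])=u^{2k-2}$ for $u\in1+p\Z_p$, and $2k\equiv2r\pmod{p-1}$;
\item $\hf(\kappa)\in S_{2k}(Np,\chi^2)$ is a normalized eigenform for all the Hecke operators, and $\mathbf a_p(\kappa)$ is a $p$-adic unit.
\end{itemize}
The families of \cite{CdVP} are of this kind, and specializations of weight two that are new at $p$ are allowed. There are two choices for the class of $r$ modulo $p-1$. We fix either one, and let $\Ucl(r)$ be the set of $\kappa\in\Ucl$ with $k\equiv r\pmod{p-1}$.

For $\kappa\in\Ucl$, the fraction field $K_\kappa$ of $\kappa(\cR)$ is finite over $\Q_p$. If $\cO_\kappa$ is its ring of integers, then $\kappa\colon\cR\to\cO_\kappa$ is a local homomorphism. In particular $\mathbf a_p\in\cR^\times$. We choose complex periods as in Theorem \ref{thm:ES} and put
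\[
\varphi_\kappa=\psi^-_{\hf(\kappa)}/\Omega^-_{\hf(\kappa)}.
\]
By linearity, $\varphi_\kappa(D,P)\in\cO_\kappa$ whenever $P$ has coefficients in $\Z_p$.

Finally, write $u=\omega(u)\langle u\rangle$ for $u\in\Z_p^\times$, with $\omega$ the Teichm\"uller character. Taking square roots in $1+p\Z_p$, define a continuous character
\[
\rho\colon\Z_p^\times\longrightarrow\cR^\times,\qquad\rho(u)=\omega(u)^{r-1}\bigl[\langle u\rangle^{1/2}\bigr].
\]
The class of $\rho(u)$ modulo $\fm$ depends only on $u$ modulo $p$. For $\kappa\in\Ucl$ we have $\rho(u)(\kappa)=\omega(u)^{r-k}u^{k-1}$, and hence
\begin{equation}\label{eq:rho}
\rho(u)(\kappa)=u^{k-1}\qquad\text{if $u$ is a square or if $\kappa\in\Ucl(r)$.}
\end{equation}

\subsection{The module of periods}\label{sec:module}

Consider the ring
\[
V=\prod_{\kappa\in\Ucl}\cO_\kappa,
\]
which is compact and Hausdorff for the product topology. Evaluation embeds $\cR$ continuously in $V$, and we write $v(\kappa)$ for the coordinates of any $v\in V$.

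Let $\cF$ be the set of binary quadratic forms $Q$ over $\Z_p$ with $Q\equiv u^2Y^2\pmod p$ for some $u\in\Z_p^\times$. For each $k\geq 1$,
\begin{equation}\label{eq:span}
\text{the powers $Q^{k-1}$ with $Q\in\cF$ span $\cP_{2k-2}$.}
\end{equation}
Indeed, by Vandermonde's determinant the polynomials $(Y+pjX)^{2k-2}$ with $0\le j\le2k-2$ form a basis. For $D\in\Delta^0$ and $Q\in\cF$ we define elements of $V$ by
\[
I(D,Q)=\bigl(\varphi_\kappa(D,Q^{k(\kappa)-1})\bigr)_\kappa,\qquad e(D)=I(D,Y^2).
\]
The set $\cF$ is stable under all the matrices that occur in \eqref{eq:R1}--\eqref{eq:R3}. Checking coordinate by coordinate, we see that $I$ is additive in $D$ and satisfies these three relations, with $\mathbf a_\ell$ in place of $a_\ell$.

\begin{definition}\label{def:periods}
Let $M$ be the closure in $V$ of the $\cR$-module spanned by the $e(D)$. A \emph{system of $p$-adic periods} is an element $\Omega=(\Omega_\kappa)\in\prod_\kappa K_\kappa$ such that $\Omega\cdot e(D)\in\cR$ for all $D\in\Delta^0$.
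\end{definition}

Neither notion involves $\fd$ or the choice of $r$. We study them by means of the following congruence, in which $D_{n,j}$ is the image of $D$ under $z\mapsto(z-j)/p^n$.

\begin{lemma}\label{lem:sum}
For $D\in\Delta^0$, $Q\in\cF$ and $n\ge1$,
\[
I(D,Q)\equiv\mathbf a_p^{-n}\sum_{j=0}^{p^n-1}\rho\bigl(Q(j,1)\bigr)\,e(D_{n,j})\pmod{p^nV}.
\]
In particular, $I(D,Q)\in M$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:R3} $n$ times with $\ell=p$ gives
\[
\mathbf a_p^n\,I(D,Q)=\sum_{j=0}^{p^n-1}I\bigl(D_{n,j},\,Q(p^nX+jY,Y)\bigr).
\]
For every $k$ we have $Q(p^nX+jY,Y)^{k-1}\equiv Q(j,1)^{k-1}Y^{2k-2}\pmod{p^n}$, and $Q(j,1)$ is a square in $\Z_p^\times$. The congruence now follows from \eqref{eq:rho} and the integrality of $\varphi_\kappa$. The last assertion holds because $M$ is closed.
\end{proof}

\begin{proposition}\label{prop:finite}
The $\cR$-module $M$ is generated by finitely many of the $e(D)$. Consequently, $\Omega\cdot M\subseteq\cR$ for every system of $p$-adic periods $\Omega$.
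\end{proposition}

\begin{proof}
Since $M$ is compact and $\fm$ is finitely generated, $\fm M$ is compact. We have $\rho(Q(j,1))\equiv\rho(Q(0,1))\pmod\fm$ for $Q\in\cF$ and all $j$. Comparing Lemma \ref{lem:sum} for $Q$ and for $Y^2$, and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:modm}
I(D,Q)\equiv\rho\bigl(Q(0,1)\bigr)\,e(D)\pmod{\fm M}.
\end{equation}

By the continued fraction algorithm (Manin's trick), the $\mathrm{SL}_2(\Z)$-translates of $\{\infty\}-\{0\}$ generate $\Delta^0$. So there are $D_1,\dots,D_h$ whose $\Gamma_0(Np)$-translates generate $\Delta^0$. Let $M_0=\sum_i\cR\,e(D_i)$. For $\gamma\in\Gamma_0(Np)$, relations \eqref{eq:R1} and \eqref{eq:modm} give
\[
e(\gamma D_i)=\chi^2(d_\gamma)\,I(D_i,Y^2\circ\gamma)\in M_0+\fm M.
\]
Thus the compact module $M_0+\fm M$ contains every $e(D)$, and so equals $M$. By iteration, $M=M_0+\fm^nM$ for all $n$. The $\kappa$-coordinate of an element of $\fm^nM$ lies in the $n$-th power of the maximal ideal of $\cO_\kappa$, so $M_0$ is dense in $M$. Being compact, it is all of $M$.
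\end{proof}

\begin{proposition}\label{prop:periods}
For every $\kappa_0\in\Ucl$ there is a system of $p$-adic periods which is non-zero at $\kappa_0$ and at all but finitely many $\kappa$.
\end{proposition}

\begin{proof}
No coordinate vanishes identically on $M$, by \eqref{eq:span} and the fact that $\varphi_\kappa\neq0$. We may therefore choose $v=e(D_0)$ with $v(\kappa_0)\ne0$. Put $k=k(\kappa_0)$, and regard $K_{\kappa_0}$ as an $\cR$-module through $\kappa_0$. We claim that every $\cR$-linear map $\lambda\colon M\to K_{\kappa_0}$ with $\lambda(v)=0$ is zero.

The map $\lambda$ is continuous. Indeed, its composite with the surjection $\cR^h\to M$ of Proposition \ref{prop:finite} is continuous, and a continuous surjection between compact Hausdorff spaces is a quotient map. For $P\in\cP_{2k-2}$, set
\[
\phi(D,P)=\lim_{n\to\infty}\mathbf a_p(\kappa_0)^{-n}\sum_{j=0}^{p^n-1}P(j,1)\,\lambda\bigl(e(D_{n,j})\bigr).
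\]
By Lemma \ref{lem:sum} and \eqref{eq:rho}, the limit exists for $P=Q^{k-1}$ with $Q\in\cF$, and
\[
\phi(D,Q^{k-1})=\lambda\bigl(I(D,Q)\bigr).
\]
By \eqref{eq:span} it exists for every $P$, and it is visibly linear in $P$ and additive in $D$. Applying $\lambda$ to the relations satisfied by $I$, we find that $\phi$ satisfies \eqref{eq:R1}--\eqref{eq:R3} for $\hf(\kappa_0)$ when $P=Q^{k-1}$, and hence for all $P$. By Theorem \ref{thm:ES}, $\phi$ is a multiple of $\varphi_{\kappa_0}$. But $\phi$ vanishes at $(D_0,Y^{2k-2})$ and $\varphi_{\kappa_0}$ does not. So $\phi=0$, and $\lambda$ kills every $e(D)$. This proves the claim.

The claim says that $(M/\cR v)\otimes_\cR K_{\kappa_0}=0$. Now $K_{\kappa_0}$ is the residue field of the prime $\ker\kappa_0$, and $M$ is finitely generated. By Nakayama's lemma there is $s\in\cR$ with
\[
s(\kappa_0)\neq0\qquad\text{and}\qquad sM\subseteq\cR v.
\]
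Since no coordinate vanishes on $M$, $v(\kappa)=0$ implies $s(\kappa)=0$. Define
\[
\Omega_\kappa=\begin{cases}s(\kappa)^2/v(\kappa)&\text{if }v(\kappa)\ne0,\\0&\text{otherwise.}\end{cases}
\]
Given $y\in M$, write $sy=bv$ with $b\in\cR$. Then $\Omega y=sb\in\cR$, as one sees in each coordinate. Finally, $\Omega_\kappa$ vanishes exactly at the zeros of $s$ in $\Ucl$, which are finite in number and do not include $\kappa_0$.
\end{proof}

\section{The \texorpdfstring{$\Lambda$}{Lambda}-adic lifting}\label{sec:Lambda}

It remains to recognize the coefficients of \eqref{eq:theta} in $M$, and to check that the periods used in \cite{CdVP} are covered by our definition.

\subsection{Interpolation of the liftings}

Let $\sigma$ be the automorphism of $\Lambda$ given by $[u]\mapsto[u^2]$, and let $\widetilde\cR=\cR\otimes_{\Lambda,\sigma}\Lambda$ be the metaplectic covering of $\cR$. The map $b\mapsto b\otimes1$ is a ring isomorphism $\cR\to\widetilde\cR$. It induces a bijection $\pi$ on points, characterized by $\tilde\kappa(b\otimes1)=b(\pi(\tilde\kappa))$.

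\begin{theorem}\label{thm:main}
Let $\Omega$ be any system of $p$-adic periods, and let $\fd$ be a fundamental discriminant with $p\mid\fd$ and $\gcd(\fd,N_0)=1$. There is a series $\Theta_\fd^r(\hf)\in\widetilde\cR[[q]]$ such that
\[
\Theta_\fd^r(\hf)(\tilde\kappa)=C(k,\chi,\fd)^{-1}\,\frac{\Omega_\kappa}{\Omega^-_{\hf(\kappa)}}\,\theta_{k,Np,\chi,\fd}(\hf(\kappa))
\]
whenever $\kappa=\pi(\tilde\kappa)\in\Ucl(r)$. It is unique if $\Ucl(r)$ is infinite.
\end{theorem}

\begin{proof}
Let $Q=[a,b,c]\in\cL(t,m)$. By Lemma \ref{lem:forms} i), $c/t\in\Z_p^\times$ and $Q/c\in\cF$. So Lemma \ref{lem:sum} shows that the finite sum
\[
y_m=\sum_{t\mid N_1}\sum_Q\xi(t,Q)\,t^{-2}\rho(c/t)\,I(D_Q,Q/c)
\]
belongs to $M$, and Proposition \ref{prop:finite} gives $\Omega y_m\in\cR$. We put
\[
\Theta^r_\fd(\hf)=\sum_m(\Omega y_m\otimes1)\,q^m.
\]
For $\kappa\in\Ucl(r)$, equation \eqref{eq:rho} yields
\[
y_m(\kappa)=\sum_{t\mid N_1}\sum_Q\xi(t,Q)\,t^{-k-1}\,\varphi_\kappa(D_Q,Q^{k-1}).
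\]
By Lemma \ref{lem:forms} ii) and \eqref{eq:theta}, this is the $m$-th coefficient of $\theta_{k,Np,\chi,\fd}(\hf(\kappa))$ divided by $C(k,\chi,\fd)\,\Omega^-_{\hf(\kappa)}$. Uniqueness holds because a non-zero element of $\cR$ has finitely many zeros.
\end{proof}

Together with Proposition \ref{prop:periods}, this proves the theorem of the introduction apart from its last sentence, to which we now turn.

\subsection{The periods of Greenberg and Stevens}

The periods in \cite[\S4.3]{CdVP} are defined in terms of a measure-valued symbol $\Phi$. Each value of $\Phi$ is a finite sum $\Phi(D)=\sum_i\mu_i\otimes\alpha_i$, where the $\mu_i$ are $\Z_p$-valued measures on the primitive vectors of $\Z_p^2$ and $\alpha_i\in\cR$. The period $\Omega^{\mathrm{GS}}_\kappa$ is defined by the identity
\begin{equation}\label{eq:GS}
\Omega^{\mathrm{GS}}_\kappa\,\varphi_\kappa(D,P)=\sum_i\alpha_i(\kappa)\int_{\Z_p\times\Z_p^\times}P(x,y)\,d\mu_i(x,y),\qquad (D,P)\in\Delta^0\times\cP_{2k-2}.
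\end{equation}

\begin{corollary}\label{cor:GS}
Any collection $\Omega^{\mathrm{GS}}$ satisfying \eqref{eq:GS} is a system of $p$-adic periods. Hence Theorem \ref{thm:main} holds for it.
\end{corollary}

\begin{proof}
Take $P=Y^{2k-2}$ in \eqref{eq:GS}. By \eqref{eq:rho},
\[
\Omega^{\mathrm{GS}}\cdot e(D)=\sum_i\alpha_i\int_{\Z_p\times\Z_p^\times}\rho(y^2)\,d\mu_i(x,y)\in\cR.\qedhere
\]
\end{proof}

In \cite{CdVP} the set $\Ucl(r)$ is dense in an open subset of weight space, hence infinite. By uniqueness, the series of Corollary \ref{cor:GS} is the one constructed in \cite[\S5.2]{CdVP}.

\begin{remark}
There is essentially one system of periods near $\kappa_0$. If $\Omega$ and $\Omega'$ are both non-zero at $\kappa_0$, and $v$ is as in the proof of Proposition \ref{prop:periods}, then $b=\Omega v$ and $b'=\Omega'v$ are elements of $\cR$ that do not vanish at $\kappa_0$, and $b'\Omega=b\,\Omega'$. So the periods constructed here differ from those of Greenberg and Stevens by a unit of the local ring of $\cR$ at $\kappa_0$.
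\end{remark}

\end{document}
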